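\documentclass[runningheads,orivec]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\es}[2]{[#1{\leftarrow}#2]}
\newcommand{\pl}[1]{\langle #1\rangle}
\newcommand{\cw}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\normal}{\mathsf{normal}}
\newcommand{\lolli}{\multimap}
\newcommand{\fv}{\mathtt{fv}}
\newcommand{\mul}{\mathtt{m}}
\newcommand{\ex}{\mathtt{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Series by Need}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Multi types, or non-idempotent intersection types, both characterise termination and measure evaluation. In 2019 Accattoli, Guerrieri, and Leberle gave a multi type system whose tight derivations count exactly the steps of call-by-need evaluation. Their proof transforms derivations forwards along evaluation, for correctness, and then backwards, for completeness.

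We give a simpler proof of the same theorem, in which no derivation is transformed. We collect the judgements of a term in a formal power series and show that each evaluation step divides the series by an indeterminate. Two facts suffice: substituting a value preserves products of series, and evaluation contexts act linearly on series. Correctness and completeness are both read off this one equation.
\end{abstract}

\section{Introduction}

Call-by-need (CbNeed) evaluates an argument only if its value is demanded, and then only once. Its cost is therefore hard to describe compositionally. Whether a subterm is paid for depends on its context, and all the uses of a subterm share one payment.

\paragraph{Exact Bounds by Need.}
Accattoli, Guerrieri, and Leberle \cite{AGL} obtained such a description with multi types. Their judgements carry two indices $(m,e)$. Their main theorem says that a closed term is typable if and only if its CbNeed evaluation terminates, that the indices bound the numbers of multiplicative and exponential steps, and that the bounds are exact for the derivations called \emph{tight}. We prove this theorem anew, for the same calculus and the same type system (Theorems~\ref{thm:correct} and~\ref{thm:complete}).

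\paragraph{The Known Proof.}
The proof in \cite{AGL} has two halves. For correctness, one splits derivations of values, proves a linear substitution lemma, deduces subject reduction, and analyses the typings of normal forms. For completeness, one merges derivations of values, proves a linear removal lemma, deduces subject expansion, and builds typings of normal forms. Altogether there are ten auxiliary statements, with five inductions on evaluation contexts and four on substitution contexts. Most cases branch again on whether an argument is erased.

\paragraph{Type Contexts = Monomials.}
The typing rules add indices and take unions of multi-sets, which is how monomials multiply. We therefore read a judgement $\Gamma\vdash^{(m,e)}t:M$ as a monomial $\mu^m\eps^e\Gamma$, and let $\sem t_M$ be the sum of all the monomials derivable for $t$ at type $M$. We prove the \emph{step equation}:
\[
t\to_\mul s \text{ implies } \sem t_M=\mu\sem s_M,
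\qquad
t\to_\ex s \text{ implies } \sem t_M=\eps\sem s_M .
\]
A normal form has series $1$ at the tight type. So a normalising term has series $\mu^m\eps^e$ at that type, where $m$ and $e$ count its steps.

\paragraph{Wise Duplication = Multiplicativity.}
An explicit substitution acts as an operator on series. When it contains a value, the operator simply replaces indeterminates by series, and so it preserves products. This is why a value can be copied.

\paragraph{Wise Erasure = Linearity.}
In general, the series of $t\es xu$ has a summand that does not depend on $u$, accounting for the erasure of $u$. When $x$ is needed in $t$, this summand vanishes, and what remains is linear in the series of $u$. It follows that every evaluation context acts linearly.

\paragraph{Technical Development.}
The two inclusions of the step equation are quantitative subject reduction and expansion. The gain lies in the proof of the equation, which is a short calculation. Splitting and merging become a product formula that restates one typing rule. Linear substitution and removal give way to one use of multiplicativity. The erasing rules are a summand, so they need no cases of their own. Only one induction on evaluation contexts remains, and substitution contexts are handled by the remark that linear maps compose. We use no result of \cite{AGL} or of any other paper.

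\paragraph{Related Work about CbNeed.}
The strategy is due to Wadsworth \cite{Wad}, and its calculi to Ariola and Felleisen \cite{AF} and Maraist, Odersky, and Wadler \cite{MOW}. We use the presentation of Accattoli, Barenbaum, and Mazza \cite{ABM}. Kesner \cite{Kes} characterised its termination with call-by-name multi types, and Leberle \cite{Leb} developed the approach of \cite{AGL} further. The choice between erasing an argument and evaluating it once is also the basis of Hackett and Hutton's clairvoyant semantics \cite{HH}. Chouquet \cite{Cho} studied a Taylor expansion for CbNeed.

\paragraph{Related Work about Multi Types and Series.}
Multi types go back to Gardner \cite{Gar}, exact bounds to de Carvalho \cite{dC}, the call-by-value system to Ehrhard \cite{Ehr}, and tightness to Accattoli, Graham-Lengrand, and Kesner \cite{AGK}. Exact bounds have since been given for other calculi, for instance by Kesner and Viso \cite{KV}, Accattoli and Lancelot \cite{AL}, and Barenbaum, Kesner, and Milicich \cite{BKM}. We know of no proof of the CbNeed theorem that departs from the scheme of \cite{AGL}.

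Our algebraic tools are old. Reading terms as power series is Girard's idea \cite{Gir}. It led to the weighted relational models of Lamarche \cite{Lam} and of Laird, Manzonetto, McCusker, and Pagani \cite{LMMP}. The latter already use scalars to count reduction steps, for a non-deterministic PCF, and theirs is the work closest in spirit to ours. The linearity of head positions is familiar from Ehrhard and Regnier's differential $\lambda$-calculus \cite{ER}. Replacing the powers of an indeterminate by the members of an arbitrary family is the basic device of the umbral calculus \cite{RR}. Our contribution is the short route from these tools to the theorem of \cite{AGL}.

\section{The Closed Call-by-Need $\lambda$-Calculus}
\label{sect:calculus}

This section and the next recall the definitions of \cite{AGL}.

\paragraph{Terms and Contexts.}
The grammars are as follows.
\[
\begin{array}{r@{\qquad}rcl}
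\textsc{Terms} & t,s,u &::=& x \mid v \mid tu \mid t\es xu\\
\textsc{Values} & v &::=& \lambda x.t\\
\textsc{Substitution contexts} & S &::=& \pl\cdot \mid S\es xu\\
\textsc{Evaluation contexts} & E &::=& \pl\cdot \mid Eu \mid E\es xu \mid E'\cw x\es xE
\end{array}
\]
The explicit substitution (ES) $t\es xu$ binds $x$ in $t$, and terms are taken up to $\alpha$-equivalence. A context \emph{captures} the variables whose binders have the hole in their scope. Plugging is written $E\pl t$, or $E\cw t$ if $E$ captures no variable of $\fv(t)$.

\paragraph{Micro-Step Semantics.}
There are two root steps, multiplicative and exponential:
\[
S\pl{\lambda x.t}\,u\ \mapsto_\mul\ S\pl{t\es xu},
\qquad
E\cw x\es x{S\pl v}\ \mapsto_\ex\ S\pl{E\cw v\es xv}.
\]
Bound variables are renamed to avoid clashes. Thus in the first rule $S$ captures no variable of $\fv(u)$. In the second, $S$ captures no variable of $\fv(E\cw x)$, and $x\notin\fv(v)$.

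The closures of the root steps under evaluation contexts are $\to_\mul$ and $\to_\ex$, and their union is $\to$. Steps create no free variables. A sequence $d:t\to^*s$ has $|d|_\mul$ multiplicative and $|d|_\ex$ exponential steps.

\paragraph{Normal Forms.}
We write $\normal(t)$ if $t$ has the form $S\pl v$. The next fact is standard, and its proof, a short induction on terms, is in the appendix.

\begin{proposition}[Progress]
\label{prop:progress}
If $t$ is closed and has no $\to$-step, then $\normal(t)$.
\end{proposition}

\section{Preliminaries About Multi Types}
\label{sect:types}

\paragraph{Types and Type Contexts.}
\emph{Linear types} are $L::=\normal\mid N\lolli M$, where the \emph{multi types} $M,N,P$ are finite multi-sets of linear types. The empty multi type is $\zero$, and multi-set union is $\uplus$. A \emph{type context} $\Gamma$ maps variables to multi types, almost all of them to $\zero$, and $\uplus$ is extended pointwise. The notation $\Gamma,x:N$ presupposes $\Gamma(x)=\zero$ and allows $N=\zero$.

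\paragraph{Judgements.}
The rules are in Fig.~\ref{fig:rules}. A derivation of $\Gamma\vdash^{(m,e)}t:M$ is \emph{tight} if $\Gamma$ is empty and $M=[\normal]$.

\begin{figure}[t]
\small
\[
\begin{array}{c}
\dfrac{M\neq\zero}{x:M\vdash^{(0,1)}x:M}\,\mathsf{ax}
\qquad
\dfrac{}{\vdash^{(0,0)}\lambda x.t:\normal}\,\normal
\\[14pt]
\dfrac{\Gamma,x:N\vdash^{(m,e)}t:M}{\Gamma\vdash^{(m,e)}\lambda x.t:N\lolli M}\,\mathsf{fun}
\qquad
\dfrac{(\Gamma_i\vdash^{(m_i,e_i)}\lambda x.t:L_i)_{i\in J}\quad J\neq\emptyset}
{\biguplus_i\Gamma_i\vdash^{(\sum_i m_i,\sum_i e_i)}\lambda x.t:[L_i]_{i\in J}}\,\mathsf{many}
\\[14pt]
\dfrac{\Gamma\vdash^{(m,e)}t:[\zero\lolli M]}{\Gamma\vdash^{(m+1,e)}tu:M}\,\mathsf{app_{gc}}
\qquad
\dfrac{\Gamma\vdash^{(m,e)}t:M\quad\Gamma(x)=\zero}{\Gamma\vdash^{(m,e)}t\es xu:M}\,\mathsf{ES_{gc}}
\\[14pt]
\dfrac{\Gamma\vdash^{(m,e)}t:[N\lolli M]\quad\Pi\vdash^{(m',e')}u:N\quad N\neq\zero}
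{\Gamma\uplus\Pi\vdash^{(m+m'+1,e+e')}tu:M}\,\mathsf{app}
\\[14pt]
\dfrac{\Gamma,x:N\vdash^{(m,e)}t:M\quad\Pi\vdash^{(m',e')}u:N\quad N\neq\zero}
{\Gamma\uplus\Pi\vdash^{(m+m',e+e')}t\es xu:M}\,\mathsf{ES}
\end{array}
\]
\caption{The CbNeed type system of \cite{AGL}.}
\label{fig:rules}
\end{figure}

\begin{remark}
The side condition of $\mathsf{ax}$ is imposed in the text of \cite[Sect.~6]{AGL}, although Fig.~4 of the extended version does not display it. Correctness at type $\zero$ requires it: otherwise $(\lambda x.x)\Omega$ has type $\zero$, for a diverging $\Omega$. If one drops the condition and assumes $M\neq\zero$ in Theorem~\ref{thm:correct}, our proof still applies. One then states Lemma~\ref{l:linear} and Proposition~\ref{prop:step} for $M\neq\zero$, with $N\neq\zero$ in the sums of Lemma~\ref{l:linear}.
\end{remark}

\section{Series by Need}
\label{sect:series}

\paragraph{Series.}
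A \emph{monomial} is a triple $(m,e,\Gamma)$ of two natural numbers and a type context. Monomials multiply as follows:
\[
(m,e,\Gamma)\,(m',e',\Pi):=(m+m',\,e+e',\,\Gamma\uplus\Pi).
\]
We write $1$, $\mu$, and $\eps$ for the monomials with empty type context and indices $(0,0)$, $(1,0)$, and $(0,1)$. We write $x^N$ for $(0,0,x:N)$, so that $x^{\zero}=1$ and $x^Nx^P=x^{N\uplus P}$.

A \emph{series} is a set of monomials, that is, a formal power series with Boolean coefficients. We identify a monomial with its singleton. The \emph{sum} of any family of series is its union, and the \emph{product} is $fg:=\{pq\mid p\in f,\ q\in g\}$. The product is associative and commutative, has unit $1$, and distributes over arbitrary sums.

A series \emph{avoids} $x$ if $\Gamma(x)=\zero$ in each of its monomials. Sorting monomials by the type they give to $x$, every series can be written uniquely as
\[
f=\sum_N x^N\,f|_{x:N},\qquad\text{where each \emph{coefficient} } f|_{x:N}\text{ avoids }x.
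\]
Sums over $N$ or $P$ range over all multi types unless stated otherwise.

\paragraph{The Series of a Term.}
For any term $t$, possibly open, let
\[
\sem t_M:=\{(m,e,\Gamma)\mid \Gamma\vdash^{(m,e)}t:M\text{ is derivable}\},
\]
and define $\sem v_L$ likewise for a value $v$ and a linear type $L$. An erased argument costs nothing, so for arguments we use
\[
\sem u^+_\zero:=1,\qquad \sem u^+_N:=\sem u_N\quad(N\neq\zero).
\]
An ES acts on a series $f$ by replacing each $x^N$ with $\sem u^+_N$:
\[
f\es xu:=\sum_N f|_{x:N}\,\sem u^+_N .
\]

\begin{lemma}[The typing rules as equations]
\label{l:eqs}
The series $\sem t_M$ avoids every variable not free in $t$. Moreover:
\begin{align}
\sem x_N&=\eps\,x^N\quad(N\neq\zero), & \sem x_\zero&=\emptyset, \label{eq:var}\\
\sem v_N&=\textstyle\prod_{i\in J}\sem v_{L_i}\quad(N=[L_i]_{i\in J}\neq\zero), & \sem v_\zero&=\emptyset, \label{eq:val}\\
\sem{\lambda x.t}_{N\lolli M}&=\sem t_M|_{x:N}, & \sem v_\normal&=1, \label{eq:abs}\\
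\sem{tu}_M&=\textstyle\mu\sum_N\sem t_{[N\lolli M]}\,\sem u^+_N, \label{eq:app}\\
\sem{t\es xu}_M&=\sem t_M\es xu. \label{eq:es}
\end{align}
\end{lemma}

\begin{proof}
The first claim is by induction on derivations: only $\mathsf{ax}$ adds a variable to a type context, and each binder removes its own variable. Each equation lists the possible last rules of a derivation. Line \eqref{eq:var} is $\mathsf{ax}$, line \eqref{eq:val} is $\mathsf{many}$, and line \eqref{eq:abs} is $\mathsf{fun}$ and $\normal$. In \eqref{eq:app} and \eqref{eq:es}, the summand $N=\zero$ is $\mathsf{app_{gc}}$ or $\mathsf{ES_{gc}}$, and the other summands are $\mathsf{app}$ or $\mathsf{ES}$. \qed
\end{proof}

From here on we use only this lemma, and never look inside a derivation.

\begin{example}
Let $I:=\lambda z.z$ and $\mathsf n:=\normal$. Then $\sem I_{N\lolli M}$ is $\eps$ if $N=M\neq\zero$, and is empty otherwise. Hence $\sem{II}_M=\mu\eps\sem I_M$. In particular $\sem{II}_{[\mathsf n,\mathsf n]}=\mu\eps$, whereas $(\sem{II}_{[\mathsf n]})^2=\mu^2\eps^2$. So \eqref{eq:val} fails for $II$, because its uses share one payment. Next,
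\[
\sem{xx}_{[\mathsf n]}=\mu\eps\,x^{[\zero\lolli[\mathsf n]]}+\mu\eps^2\sum_{N\neq\zero}x^{[N\lolli[\mathsf n]]\uplus N}.
\]
Under $\es x{II}$ only the summand $N=[\mathsf n]$ survives, and so $\sem{(xx)\es x{II}}_{[\mathsf n]}=\mu\eps^2\cdot\mu\eps\cdot\eps=\mu^2\eps^4$. This term indeed evaluates in $2$ multiplicative and $4$ exponential steps.
\end{example}

\subsection{Multiplicativity and Linearity}

A map $K$ from series to series is \emph{linear outside} a set $X$ of variables if
\[
K\Big(\sum_i c_if_i\Big)=\sum_i c_i\,K(f_i)
\]
for all families of series $f_i$ and $c_i$ such that the $c_i$ avoid the variables of $X$. Such maps are closed under composition, under arbitrary sums, and under multiplication by any fixed series. The property is preserved when $X$ grows.

\begin{lemma}[Explicit substitutions as operators]
\label{l:es}
\begin{enumerate}
\item \emph{Linearity}: $f\mapsto f\es xu$ is linear outside $\{x\}$, and $1\es xu=1$.
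\item \emph{Multiplicativity}: if $v$ is a value, then $(fg)\es xv=f\es xv\cdot g\es xv$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator preserves sums, so it suffices to consider monomials. It sends $p\,x^N$, where $p$ avoids $x$, to $p\sem u^+_N$. This gives Point~1. For Point~2, note that $\sem v^+_{N\uplus P}=\sem v^+_N\sem v^+_P$ by \eqref{eq:val} and $\sem v^+_\zero=1$. \qed
\end{proof}

For $S=\pl\cdot\es{y_1}{u_1}\cdots\es{y_n}{u_n}$, put $S\pl f:=f\es{y_1}{u_1}\cdots\es{y_n}{u_n}$. As a composite of the operators above, this map is linear outside the variables captured by $S$, and
\begin{equation}
\label{eq:S}
\sem{S\pl t}_M=S\pl{\sem t_M},\qquad S\pl 1=1 .
\end{equation}

\begin{lemma}[Evaluation contexts are linear]
\label{l:linear}
Fix $E$ and $M$.
\begin{enumerate}
\item \emph{Linearity}: there are maps $K_N$, linear outside the variables captured by $E$, such that $\sem{E\pl t}_M=\sum_N K_N(\sem t_N)$ for all $t$.
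\item \emph{Without capture}: there are series $k_N$ such that $\sem{E\cw t}_M=\sum_N k_N\sem t_N$ for all $t$ whose free variables $E$ does not capture.
\item \emph{Needed variables}: $\sem{E\cw x}_M|_{x:\zero}=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a given $E$, Point~1 implies Point~2 with $k_N:=K_N(1)$, since $\sem t_N$ then avoids the captured variables. Point~2 implies Point~3, since it gives $\sem{E\cw x}_M=\sum_{N\neq\zero}k_N\,\eps\,x^N$.

We prove Point~1 by induction on $E$, for all $M$. If $E=\pl\cdot$, let $K_M$ be the identity and let the other $K_N$ be constantly $\emptyset$. In the other three cases, \eqref{eq:app} and \eqref{eq:es} give
\begin{align*}
\sem{E_1\pl t\,u}_M&=\textstyle\sum_P\mu\,\sem u^+_P\;\sem{E_1\pl t}_{[P\lolli M]},\\
\sem{E_1\pl t\es xu}_M&=\sem{E_1\pl t}_M\es xu,\\
\sem{E_2\cw x\es x{E_1\pl t}}_M&=\textstyle\sum_{P\neq\zero}\sem{E_2\cw x}_M|_{x:P}\;\sem{E_1\pl t}_P .
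\end{align*}
In the last line the summand $P=\zero$ is absent by Point~3 for $E_2$, which the induction hypothesis provides. Now expand the series of $E_1\pl t$ by the induction hypothesis. In the first and third lines, the resulting maps are multiplied by series independent of $t$ and summed. In the second, they are composed with $\es xu$, and $x$ is captured by $E$. In each case the maps obtained are linear outside the variables captured by $E$. \qed
\end{proof}

\subsection{The Step Equation}

\begin{proposition}[Step equation]
\label{prop:step}
For all terms $t,s$ and every multi type $M$:
\begin{enumerate}
\item \emph{Multiplicative}: if $t\to_\mul s$, then $\sem t_M=\mu\sem s_M$.
\item \emph{Exponential}: if $t\to_\ex s$, then $\sem t_M=\eps\sem s_M$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{l:linear}.1, the factors $\mu$ and $\eps$ pass through evaluation contexts, since they avoid all variables. So it suffices to treat root steps.

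\smallskip\noindent\emph{Multiplicative root step.}
By \eqref{eq:val} and \eqref{eq:abs}, $\sem{\lambda x.t}_{[N\lolli M]}=\sem t_M|_{x:N}$. Each $\sem u^+_N$ avoids the variables captured by $S$. So \eqref{eq:app}, \eqref{eq:S}, and the linearity of $S$ give
\begin{align*}
\sem{S\pl{\lambda x.t}\,u}_M
&=\mu\sum_N S\pl{\sem t_M|_{x:N}}\,\sem u^+_N\\
&=\mu\,S\Big\langle\sum_N\sem t_M|_{x:N}\,\sem u^+_N\Big\rangle
=\mu\,\sem{S\pl{t\es xu}}_M .
\end{align*}

\noindent\emph{Exponential root step.}
Put $f:=\sem{E\cw x}_M$ and $g:=\sem{E\cw v}_M$. By Lemma~\ref{l:linear}.2, there are series $k_N$ with
\[
f=\sum_Nk_N\sem x_N\qquad\text{and}\qquad g=\sum_Nk_N\sem v_N .
\]
For every $N$ we have $\sem x_N\es xv=\eps\sem v_N$ by \eqref{eq:var}, both sides being empty if $N=\zero$. We also have $\sem v_N\es xv=\sem v_N$, because $x\notin\fv(v)$. Multiplicativity (Lemma~\ref{l:es}.2) then gives
\[
f\es xv=\sum_N k_N\es xv\cdot\eps\sem v_N=\eps\cdot g\es xv .
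\]
It remains to move $S$ outwards. The series $f$ avoids the variables captured by $S$, and $f|_{x:\zero}=\emptyset$ by Lemma~\ref{l:linear}.3. So \eqref{eq:es}, \eqref{eq:S}, and the linearity of $S$ give
\begin{align*}
\sem{E\cw x\es x{S\pl v}}_M
&=\sum_{N\neq\zero}f|_{x:N}\,S\pl{\sem v_N}
=S\pl{f\es xv}\\
&=\eps\,S\pl{g\es xv}
=\eps\,\sem{S\pl{E\cw v\es xv}}_M . \tag*{\qed}
\end{align*}
\end{proof}

\subsection{CbNeed Correctness and Completeness}

Iterating the step equation along any $d:t\to^*s$ gives
\begin{equation}
\label{eq:seq}
\sem t_M=\mu^{|d|_\mul}\,\eps^{|d|_\ex}\,\sem s_M .
\end{equation}
If $s=S\pl v$, then $\sem s_{[\normal]}=S\pl1=1$ by \eqref{eq:val}, \eqref{eq:abs}, and \eqref{eq:S}. Therefore
\begin{equation}
\label{eq:tight}
d:t\to^*s\ \text{ and }\ \normal(s)\qquad\text{imply}\qquad
\sem t_{[\normal]}=\mu^{|d|_\mul}\,\eps^{|d|_\ex}.
\end{equation}

\begin{theorem}[CbNeed tight correctness]
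\label{thm:correct}
Let $t$ be closed and let $\Phi$ be a derivation of $\vdash^{(m,e)}t:M$. Then there is $d:t\to^*s$ with $\normal(s)$, $|d|_\mul\le m$, and $|d|_\ex\le e$. If $\Phi$ is tight, then $|d|_\mul=m$ and $|d|_\ex=e$.
\end{theorem}

\begin{proof}
We have $\mu^m\eps^e\in\sem t_M$. By \eqref{eq:seq}, every sequence $d$ from $t$ satisfies $|d|_\mul\le m$ and $|d|_\ex\le e$. So there is a longest one, $d:t\to^*s$. The term $s$ is closed and has no step, hence $\normal(s)$ by Proposition~\ref{prop:progress}. If $\Phi$ is tight, then $\mu^m\eps^e$ is the only monomial of the series in \eqref{eq:tight}. \qed
\end{proof}

\begin{theorem}[CbNeed tight completeness]
\label{thm:complete}
Let $t$ be closed and let $d:t\to^*s$ with $\normal(s)$. Then there is a tight derivation of $\vdash^{(|d|_\mul,|d|_\ex)}t:[\normal]$.
\end{theorem}

\begin{proof}
By \eqref{eq:tight}, the monomial $\mu^{|d|_\mul}\eps^{|d|_\ex}$ belongs to $\sem t_{[\normal]}$. \qed
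\end{proof}

\paragraph{CbNeed Model.}
Forgetting the indices in the series $\sem t_M$, for $M\neq\zero$, yields the relational semantics of \cite{AGL}. Its invariance under evaluation, open terms included, is Proposition~\ref{prop:step}. Its adequacy on closed terms follows from the two theorems.

\section{Series by Value}
\label{sect:cbv}

The proof of the main theorem is complete. As a by-product, the same calculation gives the side result of \cite{AGL}, which compares CbNeed with call-by-value (CbV).

\paragraph{CbV Evaluation and Types.}
The relation $\to_{\mathrm{cbv}}$ is defined like $\to$, with the weak contexts
\[
W::=\pl\cdot\mid Wu\mid uW\mid W\es xu\mid u\es xW
\]
in place of $E$, both in the exponential root step and in the closure. The predicate $\normal_{\mathrm{cbv}}$ is generated by two clauses: it holds of values, and it holds of $t\es xu$ if it holds of $t$ and $u$. The CbV type system is obtained from Fig.~\ref{fig:rules} by deleting the type $\normal$, the rules $\normal$, $\mathsf{app_{gc}}$, and $\mathsf{ES_{gc}}$, and the three conditions $M\neq\zero$, $N\neq\zero$, and $J\neq\emptyset$.

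\begin{proposition}[Step equation for CbV]
\label{prop:cbv}
For the series of the CbV system, \eqref{eq:seq} holds for every $d:t\to_{\mathrm{cbv}}^*s$. If $\normal_{\mathrm{cbv}}(s)$, then $\sem s_\zero=1$.
\end{proposition}

The proof, in the appendix, is that of Sect.~\ref{sect:series} without the exception for $\zero$.

\begin{corollary}[CbNeed duplicates as wisely as CbV]
Let $t$ be closed. Suppose that $\vdash^{(m,e)}t:M$ in the CbV system, or that $t$ reaches a term satisfying $\normal_{\mathrm{cbv}}$ in $m$ multiplicative and $e$ exponential CbV steps. Then there is a CbNeed sequence $d:t\to^*s$ with $\normal(s)$, $|d|_\mul\le m$, and $|d|_\ex\le e$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:cbv}, the second hypothesis implies the first, with $M=\zero$. Every $E$ is a weak context, so every CbNeed step is a CbV step of the same kind. By \eqref{eq:seq} for CbV, all CbNeed sequences from $t$ obey the bounds. A longest one ends in a term satisfying $\normal$, by Proposition~\ref{prop:progress}. \qed
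\end{proof}

\section{Conclusions}

\paragraph{Contributions.}
We proved the tight correctness and completeness of the CbNeed system of \cite{AGL} from one equation between series. The equation rests on the multiplicativity of values and the linearity of evaluation contexts. The same two facts handle CbV, and the comparison between the two strategies follows.

\paragraph{Future Work.}
Tightness played no role until the series of a normal form was computed. It would be interesting to know whether the method extends to open and strong CbNeed, where that computation is harder. Another question is what is gained by using coefficients that count derivations.

\appendix
\section*{Proof Appendix}

\section{The Closed Call-by-Need $\lambda$-Calculus (Sect.~\ref{sect:calculus})}

\begin{proof}[of Proposition~\ref{prop:progress}]
We show by induction that every term (a) has the form $S\pl v$, or (b) has the form $E\cw x$, or (c) has a step. This suffices, because a term of kind (b) is open.
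\begin{itemize}
\item \emph{Values} are of kind (a), and \emph{variables} are of kind (b).
\item \emph{Application} $tu$. If $t$ is of kind (a), then $tu$ is a multiplicative redex. Otherwise $tu$ inherits kind (b) or (c) from $t$, through the context $\pl\cdot u$.
\item \emph{Explicit substitution} $t\es yu$. It inherits the kind of $t$ through $\pl\cdot\es yu$, unless $t=E\cw y$. In that case, if $u$ is of kind (a), the term is an exponential redex. Otherwise it inherits kind (b) or (c) from $u$, through $E\cw y\es y{\pl\cdot}$. \qed
\end{itemize}
\end{proof}

\section{Series by Value (Sect.~\ref{sect:cbv})}

\begin{proof}[of Proposition~\ref{prop:cbv}]
Put $\sem u^+_N:=\sem u_N$ for \emph{all} $N$. Lemma~\ref{l:eqs} then holds without the clause for $\normal$, and with the left-hand formulas of \eqref{eq:var} and \eqref{eq:val} extended to $N=\zero$. Thus $\sem x_\zero=\eps$ and $\sem v_\zero=1$.

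Lemma~\ref{l:es} keeps its proof, except that now $1\es xu=\sem u_\zero$, which is $1$ when $u$ is a value. The linearity of $S$ and the first equation of \eqref{eq:S} are unaffected. Points~1 and~2 of Lemma~\ref{l:linear} hold for weak contexts by the same induction, the two cases with the hole on the right being
\begin{align*}
\sem{u\,W\pl t}_M&=\textstyle\sum_P\mu\,\sem u_{[P\lolli M]}\,\sem{W\pl t}_P,\\
\sem{u\es x{W\pl t}}_M&=\textstyle\sum_P\sem u_M|_{x:P}\,\sem{W\pl t}_P .
\end{align*}
The proof of Proposition~\ref{prop:step} used Point~3 only to discard the summand $N=\zero$, where $\sem\cdot^+$ and $\sem\cdot$ differed. They now agree, so that sum simply ranges over all $N$. The identities $\sem x_N\es xv=\eps\sem v_N$ and $\sem v_N\es xv=\sem v_N$ still hold, reading $\eps=\eps$ and $1=1$ at $N=\zero$. So the step equation holds, and \eqref{eq:seq} follows.

The last claim is by induction on $\normal_{\mathrm{cbv}}(s)$. We have $\sem v_\zero=1$, and $\sem{t\es xu}_\zero=1\es xu=\sem u_\zero=1$. \qed
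\end{proof}

\end{document}
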